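\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\WW{\mathbb{W}}
\def\HH{\mathbb{H}}
\def\NN{\mathfrak{N}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\Y{\mathcal{Y}}
\def\FF{\mathcal{F}}
\def\eps{\varepsilon}
\def\dom{\operatorname{dom}}
\def\ran{\operatorname{ran}}
\def\Pl{\mathrm{Pl}}
\def\nonN{\mathrm{non}(\mathrm{null})}
\def\nonM{\mathrm{non}(\mathrm{meagre})}
\def\RCAo{\mathsf{RCA}_0^\omega}
\def\ACAo{\mathsf{ACA}_0^\omega}
\def\FIVEo{\Pi^1_1\text{-}\mathsf{CA}_0^\omega}
\def\SIXK{\Pi^1_k\text{-}\mathsf{CA}_0^\omega}
\def\Zo{\mathsf{Z}_2^\omega}
\def\AC{\mathsf{QF}\text{-}\mathsf{AC}^{0,1}}
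\def\BOOT{\mathsf{BOOT}}
\def\open{\mathsf{open}}
\def\HBU{\mathsf{HBU}}
\def\WHBU{\mathsf{WHBU}}
\def\HBC{\mathsf{HBC}}
\def\BCT{\mathsf{BCT}}
\def\ZER{\mathsf{ZER}}
\def\Sus{\mathsf{S}}

\begin{document}
\title[Separating theorems about open sets]{Separating theorems about open sets in Reverse Mathematics and computability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders proved that three basic theorems about open sets, given by characteristic functions, are unprovable in the higher-order version $\mathsf{Z}_2^\omega$ of second-order arithmetic. These are the countable Heine-Borel theorem, the existence of second-order codes, and the Baire category theorem. We replace these lower bounds by a complete classification. For the three theorems together with Cousin's lemma, the Vitali covering principle, and two comprehension axioms, we determine which conjunctions imply which principles, at every level of the comprehension hierarchy, with and without countable choice. In particular, Cousin's lemma implies the Baire category theorem given the Suslin functional, but not given $\exists^2$, countable choice, and all true second-order sentences. In computability theory, we show that finite sub-coverings of closed sets are not S1-S9 computable from $\exists^2$ and the type three functional $\Omega_b$. The same proof shows that $\Omega_b$ is strictly weaker than $\Omega_C$, which solves a problem of Normann and Sanders.
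\end{abstract}

\maketitle

\section{Introduction}
\subsection{Aim and motivation}
Second-order arithmetic handles an open set of reals through a code, namely a list of intervals. In \cite{NS20}, Normann and Sanders study what happens when only the characteristic function is given. Three familiar theorems then become very hard to prove: the Heine-Borel theorem $\HBC$ for countable coverings of closed sets, the statement $\open$ that open sets have codes, and the Baire category theorem $\BCT$. None is provable in $\Zo$, and the last two remain unprovable given the countable choice axiom $\AC$. Moreover, no type two functional computes the objects that these theorems provide.

\smallskip

Later work shows that even the uncountability of $\R$ is unprovable in $\Zo$ with strong forms of choice (\cite{NS22,NS26}). This does not tell us how the theorems compare \emph{with each other}, since the model involved refutes $\open$, $\BCT$, and Cousin's lemma $\HBU$ all at once. Second-order strength separates some principles over weak base theories: for instance, $\open$ and numerical choice yield conservative extensions of $\mathsf{ATR}_0$ (\cite{S26,ST26}). Over $\Zo$ it separates nothing, because all principles in this paper follow from $\mathsf{Z}_2^\Omega$, which is conservative over $\mathsf{Z}_2$ (\cite{Hun}).

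\smallskip

Our aim is to settle all these comparisons in Reverse Mathematics (RM hereafter), and to extend the computational lower bound for $\HBC$ to an oracle of type three.

\subsection{Overview}
First of all, consider the following implications between seven principles, all defined in Section \ref{prelim}:
\begin{gather}
\begin{gathered}
\BOOT\to\open\to\BOOT^-,\qquad \open\to\HBC,\qquad \open\to\BCT,\\
\BOOT\to\HBU\to\WHBU;
\end{gathered}\label{low}\\
\BOOT^-\to\HBU\to\BCT.\label{high}
\end{gather}

\begin{thm}\label{main}
Let $T$ be $\Zo$ or $\SIXK$ for some $k\geq0$, where $k=0$ means $\ACAo$. Let $\Gamma$ be a set of principles from among the above seven, and let $\mathsf B$ be one of the seven. Then $T+\Gamma$ proves $\mathsf B$ if and only if $\mathsf B$ is in $\Gamma$ or can be reached from a member of $\Gamma$ along the arrows of
\begin{itemize}
\item \eqref{low}, in case $T=\ACAo$;
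\item \eqref{low} and \eqref{high}, in all other cases.
\end{itemize}
The same holds for $T+\AC$, except that this system proves $\HBC$.
\end{thm}

This strengthens each of the three unprovability results from \cite{NS20}, as follows.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item The system $\Zo+\BOOT^-+\HBU+\BCT$ cannot prove $\HBC$.
\item The system $\Zo+\AC+\BOOT^-+\HBU+\BCT$ cannot prove $\open$, and hence not the Urysohn lemma (see \cite[Theorem 5.3]{NS20}).
\item The system $\Zo+\AC+\WHBU$ cannot prove $\BCT$, while $\SIXK+\HBU$ proves $\BCT$ exactly when $k\geq1$.
\end{enumerate}
The negative part of Theorem \ref{main} rests on the following ten models.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l}
base theory & false & true & Theorem\\ \hline
$\Zo+\AC$ & $\BOOT$ & $\open$ & \ref{mboot}\\
$\Zo+\AC$ & $\open$ & $\BOOT^-$ & \ref{mopen}\\
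$\Zo+\AC$ & $\BOOT^-$ & $\HBU$ & \ref{mbootm}\\
$\Zo$ & $\HBC$ & $\BOOT^-$ & \ref{mhbc}\\
$\Zo+\AC$ & $\BCT$ & $\WHBU$ & \ref{three}(a)\\
$\Zo+\AC$ & $\WHBU$ & $\BCT$ & \ref{three}(b)\\
$\Zo+\AC$ & $\HBU$ & $\BCT$, $\WHBU$ & \ref{three}(c)\\ \hline
$\ACAo+\AC$ & $\BCT$ & $\HBU$, $\BOOT^-$ & \ref{mbct}\\
$\ACAo+\AC$ & $\WHBU$ & $\open$ & \ref{mlast}(a)\\
$\ACAo+\AC$ & $\HBU$ & $\open$, $\WHBU$ & \ref{mlast}(b)
\end{tabular}
\end{center}

\smallskip

Secondly, the functional $\Omega_b$ decides whether a set with at most one element is empty, and $\Omega_C$ does the same for closed sets. Whether the two are computationally equivalent is posed as a problem in \cite{NS24}.

\begin{thm}\label{main2}
Neither $\Omega_C$ nor any realiser for $\HBC$ is S1-S9 computable from $\Omega_b$, $\exists^2$, and a real parameter.
\end{thm}

The proof of \cite[Theorem 3.10]{NS20} does not apply here, as it works only for countably based oracles and $\Omega_b$ is not one.

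\smallskip

Thirdly, we indicate what is borrowed. The arrows in \eqref{low} are known or routine. The arrow $\HBU\to\BCT$ is the formal counterpart of two known reductions: a realiser for $\HBU$ and the Suslin functional compute non-monotone induction (\cite{N18,N20}), and the latter computes a Baire realiser (\cite[Theorem 6.5]{NS20}). We claim novelty only for the negative results. Our forcing notions are variations on those of Hechler and Sacks and on amoeba forcing. Lemma \ref{gkt} is a form of the Gandy-Kreisel-Tait theorem (\cite{GKT}), and the weights in Theorem \ref{mlast}(b) use an idea of Davies and Rogers (\cite{DR}).

\smallskip

Finally, item (c) answers the RM form of the question in \cite[Remark 6.12]{NS20} on how the Baire category theorem compares with $\HBU$. We do not settle its S1-S9 form; see Remark \ref{future}.

\section{Preliminaries}\label{prelim}
\subsection{Reverse Mathematics}
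We use Kohlenbach's base theory $\RCAo$ (\cite{Koh}) and the notation of \cite{NS20}. Thus $\ACAo$ is $\RCAo$ plus $\exists^2$, or equivalently Feferman's $\mu^2$. The system $\SIXK$ adds a functional $\Sus_k^2$ deciding $\Sigma^1_k$-formulas, $\Sus^2_1$ is the Suslin functional, and $\Zo$ is the union of these systems. The axiom $\AC$ is countable choice of elements of $\N^\N$ for quantifier-free formulas. Sets of reals are characteristic functions, and `open' and `closed' have their usual meaning.

\begin{defi}\leavevmode
\begin{itemize}
\item $\BOOT$: for every $Y^2$, the set $\{n:(\exists f^1)(Y(f,n)=0)\}$ exists.
\item $\BOOT^-$: the same, provided that each $n$ has at most one such $f$.
\item $\open$: for open $O\subseteq\R$, the set of rational balls contained in $O$ exists.
\item $\HBU$: for every $\Psi:[0,1]\to\R^+$, finitely many of the balls $B(x,\Psi(x))$ cover $[0,1]$.
\item $\WHBU$: for such $\Psi$ and $\eps>0$, finitely many of these balls cover a part of $[0,1]$ of measure above $1-\eps$.
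\item $\BCT$: a sequence of dense open subsets of $\R$ has non-empty intersection.
\item $\HBC$: if a sequence of open intervals covers a closed set $C\subseteq[0,1]$, then finitely many of them do.
\end{itemize}
\end{defi}

Over $\ACAo$, $\HBU$ is equivalent to its version for Cantor space: for every $G:2^\N\to\N$, finitely many cylinders $[\overline{x}G(x)]$ cover $2^\N$. One direction uses the Cantor set $\mathbf C\subset[0,1]$, and the other uses binary expansions.

\begin{lemma}\label{easy}
The system $\ACAo$ proves \eqref{low}, and $\ACAo+\AC$ proves $\HBC$.
\end{lemma}
\begin{proof}
For the first two arrows and the last claim, see \cite[Theorems 4.5 and 3.3]{NS20}. Given $\open$, $\HBC$ reduces to its second-order version (\cite[IV.1]{Sim}). So does $\BCT$ (\cite[II.5.8]{Sim}), after coding the open set $\bigcup_n(n+(O_n\cap(0,1)))$. Given $\BOOT$, the set of strings $\overline xG(x)$ exists, and finitely many of them cover $2^\N$. By $\BOOT$ again, we may use induction to collect the associated points $x$. The last arrow is trivial.
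\end{proof}

\subsection{Higher-order computability theory}
Computability refers to Kleene's schemes S1-S9 (\cite[Ch.\ 5]{LN}), where we omit the redundant scheme S5. The functional $\Omega_b(X)$ is defined for $X\subseteq 2^\N$ with at most one element, and $\Omega_C(X)$ for closed $X\subseteq2^\N$. Both return $0$ if $X=\emptyset$ and $1$ otherwise, so $\Omega_C$ computes $\Omega_b$. An application of such a functional via S8 terminates only if the argument is total and in its domain. (The paper \cite{NS24} uses Platek's $\lambda$-calculus formulation of S1-S9.)

A \emph{realiser for $\HBC$} maps a closed $C\subseteq[0,1]$ and rational intervals $(a_n,b_n)$ covering $C$ to a number $k$ such that the intervals with $n\leq k$ cover $C$.

\subsection{Some set theory}
Our metatheory is $\mathsf{ZFC}$. We use the following facts.
\begin{enumerate}
\item[(F1)] The set $H(z)$ of $\Delta^1_1(z)$ reals has an injection into $\N$ with $\Pi^1_1(z)$ graph. Uniformly in $z$, the class $\Pi^1_1$ is closed under $(\exists x\in\Delta^1_1(z))$, and $\Sigma^1_1$ under $(\forall x\in\Delta^1_1(z))$. A $\Sigma^1_1(z)$ singleton is $\Delta^1_1(z)$. See \cite[4B, 4D]{Mos}.
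\item[(F2)] The Gandy-Harrington topology, generated by the $\Sigma^1_1(z)$ sets, satisfies the Baire category theorem (\cite{HKL}).
\item[(F3)] The least fixed point of a monotone operator that is $\Pi^1_1$ on $\Pi^1_1$ is $\Pi^1_1$ (\cite[7C.8]{Mos}).
\item[(F4)] $\Pi^1_1$ sets have the Baire property, so the Kuratowski-Ulam theorem applies to them. An analytic relation has a uniformisation that is Baire measurable, hence continuous on a comeagre set. See \cite[8.38, 8.41, 18.1, 21.6]{Kec}.
\end{enumerate}
Let $\nonN$ and $\nonM$ be the least sizes of a non-null and a non-meagre set, and let $\mathfrak b$ be the bounding number. The following hypotheses hold in the models of Laver, Cohen, and Sacks respectively (\cite[\S11]{Bla}).
\begin{enumerate}
\item[(H1)] $\nonN=\aleph_1<\mathfrak b$.
\item[(H2)] $\nonM=\aleph_1<\nonN$.
\item[(H3)] $\nonM=\nonN=\aleph_1<2^{\aleph_0}$.
\end{enumerate}
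Each can be forced, and unprovability is an arithmetical statement. We may therefore assume any one of them when constructing a model.

\section{Implications from the Suslin functional}
In this section we prove \eqref{high}, by way of Zermelo's construction of well-orderings. We identify $2^\N$ with the power set of $\N$.

\begin{defi}[$\ZER$]
For $g:2^\N\to\N$, a \emph{$g$-chain} is a reflexive well-ordering $R$ of a set $|R|\subseteq\N$ such that $a=g(\{b:b<_Ra\})$ for all $a\in|R|$. The principle $\ZER$ states that every $g$ has a $g$-chain $R$ with $g(|R|)\in|R|$.
\end{defi}

In $\FIVEo$, being a $g$-chain is decidable. Of two $g$-chains, one is an initial segment of the other: if both went beyond their largest common initial segment $I$, both would continue with $g(I)$. If $g(|R|)\notin|R|$, we write $R^+$ for the $g$-chain obtained by putting $g(|R|)$ on top of $R$.

\begin{thm}\label{pos}
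The system $\FIVEo$ proves $\BOOT^-\to\ZER$, $\ZER\leftrightarrow\HBU$, and $\ZER\to\BCT$.
\end{thm}
\begin{proof}
First of all, assume $\BOOT^-$. At most one $g$-chain has a given greatest element $a$. Hence the set $R$ of pairs $(b,a)$ such that $b$ occurs in a $g$-chain with greatest element $a$ exists. This is the union of all $g$-chains, so it is a $g$-chain that cannot be extended, and $\ZER$ follows.

\smallskip

Secondly, assume $\HBU$ and suppose $R^+$ exists for every $g$-chain $R$. For $X\subseteq\N\times\N$, let $X_a$ be the restriction of $X$ to $\{b:(b,a)\in X\}$. Let $R_X$ be the union of those $X_a$ that are $g$-chains with greatest element $a$. Then $R_X$ is a $g$-chain, and $X$ differs from $R_X^+$ at some pair $(b,c)$ with $c\in|R_X^+|$. Indeed, otherwise $X_a=R_X^+$ for the top element $a$ of $R_X^+$, which puts $a$ in $|R_X|$.

Let $G(X)$ exceed the code of the first such pair. Every $g$-chain extending $R_X^+$ agrees with $R_X^+$ at this pair, so it lies outside $[\overline XG(X)]$. For any $X_1,\dots,X_m$, the longest of the chains $R_{X_j}^+$ is therefore in none of the cylinders $[\overline{X_j}G(X_j)]$. This contradicts $\HBU$.

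\smallskip

Thirdly, assume $\ZER$ and fix $G:2^\N\to\N$. For a set $D$ of strings, let $y(D)$ be the leftmost point of $2^\N$ with no initial segment in $D$. Let $g(D)$ be the string $\overline{y(D)}G(y(D))$, or a default value $*$ if there is no such point. In the first case $g(D)\notin D$, so a chain as in $\ZER$ contains $*$. The predecessors of $*$ cover $2^\N$, and each is of the form $\overline yG(y)$ with $y$ computed from its own predecessors. Weak K\"onig's lemma now yields $\HBU$.

\smallskip

Finally, assume $\ZER$ and let $(O_n)_{n\in\N}$ be dense open sets with empty intersection. List the non-degenerate closed rational intervals as $(I_i)_{i\in\N}$. For $D\subseteq\N\times\N$, let $i_n$ be the least $i$ such that $(n,i)\notin D$, $|I_i|\leq2^{-n}$, and $I_i\subseteq I_{i_{n-1}}$ if $n>0$. If some $i_n$ does not exist, put $g(D)=*$. Otherwise let $y$ be the common point of the $I_{i_n}$, let $n$ be least with $y\notin O_n$, and put $g(D)=(n,i_n)$. In this case $g(D)\notin D$.

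Every value $(n,i)$ of $g$ satisfies $I_i\not\subseteq O_n$. Let $R$ be any $g$-chain, so that $|R|$ consists of values of $g$. Every interval contains arbitrarily short $I_i\subseteq O_n$, and for these $(n,i)\notin|R|$. Hence all $i_n$ exist for $D=|R|$, and $g(|R|)\notin|R|$. This contradicts $\ZER$.
\end{proof}

\section{Generic type structures}\label{gen}
Our models contain the reals of a countable elementary submodel and one generic function $F:\R\to\N$. A functional in the model consults $F$ in finitely many rounds, each time at countably many points.

\subsection{The construction}
An \emph{oracle} is a partial function $p$ from $\R$ to $\N$; pairs and rational intervals are coded by numbers when used as values. Fix arithmetical ways of reading $u\in\N^\N$ as a pair $v\oplus w$, as a sequence $((u)_n)_{n\in\N}$, and as a name for a real $[u]$. Put
\[
J_p(v\oplus w):=v\oplus\lambda n.p([(w)_n]),
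\]
which is defined when every $[(w)_n]$ is in $\dom p$.

\begin{defi}
A \emph{procedure} is a finite sequence $\sigma=(B_0,\dots,B_d)$ of arbitrary maps $\N^\N\to\N^\N$. It is \emph{Borel} if all $B_j$ are. We put
\[
\sigma^p:=B_d\circ J_p\circ B_{d-1}\circ\dots\circ J_p\circ B_0.
\]
The countably many reals passed to $p$ in evaluating $\sigma^p(u)$ are its \emph{queries}.
\end{defi}

If $q$ agrees with $p$ on the queries, then $\sigma^q(u)=\sigma^p(u)$, with the same queries. Real inputs are given by a canonical, arithmetically defined name. We write $\sigma^p(u)=k$ if the output is defined and begins with $k$.

\begin{defi}
A \emph{forcing} is a partial order $\PP$ of pairs $(p,\pi)$, with $p$ an oracle, such that $(q,\rho)\leq(p,\pi)$ implies $q\supseteq p$. It \emph{absorbs} $Z\subseteq\R$ if every condition has an extension whose oracle is defined on $Z$. We require that all countable sets are absorbed.

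The forcing has \emph{fusion} if the following holds for every condition $c$ and all sets $\mathcal D_0,\mathcal D_1,\dots$ dense below $c$: there is $(q,\rho)\leq c$ such that for each $m$, $q$ extends the oracle of some member of $\mathcal D_m$.
\end{defi}

By absorbing the queries round by round, any condition can be extended so that $\sigma^q$ is defined on a given countable set of inputs. The same holds for $\aleph_1$ many inputs if all sets of size $\aleph_1$ are absorbed.

Fix a countable $\NN\prec H(\theta)$ with $\PP\in\NN$, for large $\theta$, and put $A:=\N^\N\cap\NN$. Fix a filter $\G$ on $\PP\cap\NN$ meeting every dense set in $\NN$, and let $F$ be the union of the oracles in $\G$. We use the following without comment. If a dense set of conditions is defined from parameters in $\NN$, then it has a member in $\G$, and by elementarity the reals and sequences witnessing membership can be taken in $\NN$.

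\begin{lemma}\label{model}
There is an $\omega$-model $\M(\PP)$ of $\Zo$ whose type one objects are the elements of $A$, and whose type $1\to1$ objects are the maps $\sigma^F{\restriction}A$ for procedures $\sigma\in\NN$. Using only Borel procedures, we obtain an $\omega$-model $\M_B(\PP)$ of $\ACAo$. Both satisfy all true second-order sentences. If $\PP$ has fusion, both satisfy $\AC$.
\end{lemma}
\begin{proof}
For $\sigma,u\in\NN$, the conditions with $\sigma^p(u)$ defined are dense, so $\sigma^F$ maps $A$ to $A$. Let $\FF$ be the set of these maps. It contains the Borel maps in $\NN$ and is closed under composition. Since $J_p$ leaves its first argument alone and answers countably many queries at once, $\FF$ is also closed under pairing and under applying a map to all $(u)_n$ simultaneously.

For each type $\tau$ we define a domain $M_\tau$ and a set $\Pl_\tau$ of maps $A\to M_\tau$, called plots. Put $M_0:=\N$ and $\Pl_0:=\{\lambda u.\varphi(u)(0):\varphi\in\FF\}$. Let $M_{\rho\to\tau}$ consist of all $\Phi:M_\rho\to M_\tau$ with $\Phi\circ\alpha\in\Pl_\tau$ for all $\alpha\in\Pl_\rho$. Let $\Pl_{\rho\to\tau}$ consist of all $\beta:A\to M_{\rho\to\tau}$ with $\lambda u.\beta(\varphi(u))(\alpha(u))\in\Pl_\tau$ for all $\varphi\in\FF$ and $\alpha\in\Pl_\rho$.

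This is the usual cartesian closed structure on concrete presheaves (compare \cite{HKSY}). Constant maps are plots, plots are closed under precomposition with $\FF$, and application and $\lambda$-abstraction preserve plots. So the combinators exist, and the structure is extensional. The closure properties of $\FF$ give $M_1=A$, $\Pl_1=M_{1\to1}=\FF$, and $M_2=\Pl_0$.

The recursor $\mathbf R_0$ and $\mu^2$ are Borel operations, so they are in the structure. A quantifier-free formula with arbitrary parameters and free variables of type $0$ and $1$ is decided by a term, hence by a procedure, and $\mu^2$ yields $\mathsf{QF}\text{-}\mathsf{AC}^{1,0}$. Induction holds as $M_0=\N$. Second-order formulas are absolute for $A$ by elementarity. If all procedures are allowed, the restriction of $\Sus^2_k$ is therefore in $M_2$ and has the required property.

Now assume fusion and suppose $(\forall m)(\exists u\in A)(\sigma^F(m,u)=0)$. Consider the conditions $(p,\pi)$ such that either $(\forall m)(\exists u)(\sigma^p(m,u)=0)$, or for some $m$ no extension $(q,\rho)$ has $\sigma^q(m,u)=0$ for any $u$. These are dense by fusion, so one of them is in $\G$. It cannot be of the second kind, so $\NN$ contains a sequence of witnesses.
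\end{proof}

Let $W$ be a set of inputs for $\sigma$. A condition \emph{kills} $W$ if no extension $(q,\rho)$ has $\sigma^q(u)=0$ for any $u\in W$. The condition $(p,\pi)$ \emph{settles} $W$ if it kills $W$ or has $\sigma^p(u)=0$ for some $u\in W$.

\begin{lemma}\label{crit}
The following hold for both models, with $\sigma$ ranging over the relevant procedures.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\BOOT^-$ holds if, for each $\sigma$, densely many $(p,\pi)$ either settle $\{n\}\times\R$ for all $n$, or have $\sigma^p(n,x)=\sigma^p(n,y)=0$ for some $n$ and $x\neq y$.
\item $\open$ holds if, for each $\sigma$, densely many $(p,\pi)$ either settle all closed rational intervals, or admit reals $x_k\to x$ with $\sigma^p(x_k)=0$ for all $k$ and $\sigma^p(x)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a condition in $\G$ settles all sets in a sequence $(W_n)_{n\in\N}\in\NN$, then the set of $n$ with $(\exists u\in W_n\cap\NN)(\sigma^F(u)=0)$ is definable from that condition, so it is in $\NN$. For (a), code $\N^\N$ by the irrationals; the second alternative violates the hypothesis of $\BOOT^-$. For (b), choose $\sigma$ such that $\sigma^F$ vanishes exactly on the complement of the given open set; the second alternative violates openness.
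\end{proof}

\subsection{Two families of forcings}
\begin{defi}[Layered forcing]
Let $\K$ be a family of subsets of $\R$ containing $\emptyset$ and all singletons. A condition of $\LL(\K)$ is a pair $(p,N)$, where $N\in\N$ and $p$ takes values $(n,i)$ with $n\geq1$. Every \emph{fibre} $p^{-1}(n,i)$ must be in $\K$, and for each \emph{layer} $n$ only finitely many \emph{labels} $i$ may be used. We put $(q,N')\leq(p,N)$ if $q\supseteq p$, $N'\geq N$, and $q^{-1}(n,i)=p^{-1}(n,i)$ whenever $n\leq N$.

The forcing $\LL_0(\K)$ is the same, except that $p$ may also take the extra value $0$, at no more than $\aleph_1$ points.
\end{defi}

A countable set is absorbed by giving its $k$-th new point an unused label in layer $N+k+1$. For fusion, take a decreasing sequence $(p_m,N_m)$ below $(p,N)$ that passes through the given dense sets and has $N_m\to\infty$. Every layer stabilises, so $(\bigcup_mp_m,N)\leq(p,N)$. By genericity, each fibre $F^{-1}(n,i)$ is the corresponding fibre of some condition in $\G$.

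\begin{defi}[Weighted forcing]
Let $(V_k)_{k\in\N}$ be a recursive sequence of open sets with positive rational weights $w_k$, such that every real lies in sets of arbitrarily small weight. Let $\lambda$ be $\aleph_0$ or $\aleph_1$. A condition of $\WW_\lambda$ is a pair $(p,\eps)$ with $\eps\in\Q$, $|\dom p|\leq\lambda$, $x\in V_{p(x)}$ for all $x\in\dom p$, and
\[
\textstyle w(p):=\sum_{k\in\ran p}w_k<\eps\leq\frac12.
\]
We put $(q,\delta)\leq(p,\eps)$ if $q\supseteq p$ and $\delta\leq\eps$. The \emph{Lebesgue weights} are the rational open intervals with their lengths.
\end{defi}

Countable sets are absorbed at arbitrarily small cost. For fusion, first lower $\eps$ to some $\eps'>w(p)$; the union of any decreasing sequence below $(p,\eps')$ has weight at most $\eps'<\eps$. Both models contain a function $\Psi_F$ with $B(x,\Psi_F(x))\subseteq V_{F(x)}$. Any finitely many of these balls lie in sets of total weight below $\frac12$. In particular, \emph{$\WHBU$ fails for the Lebesgue weights}.

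\section{The Heine-Borel theorem and coding open sets}
\subsection{Reverse Mathematics}
In this section we assume (H1), so $\aleph_1<\mathfrak b\leq2^{\aleph_0}$. We use $\LL_0(\K)$ where $\K$ consists of the sets with at most one element, the finite sets, or the countable sets. We also use the following forcing.

A condition of $\HH$ is a pair $(p,U)$, where $U$ is an open interval meeting $\mathbf C$ and $p$ takes values in $\{0,1\}$. We require that $|p^{-1}(0)|\leq\aleph_1$ and that $p^{-1}(1)$ is a finite subset of $[0,1]\setminus\mathbf C$. We put $(q,U')\leq(p,U)$ if $q\supseteq p$, $U'\subseteq U$, and $q^{-1}(1)\setminus p^{-1}(1)\subseteq U$.

In all four forcings, zeros may be added freely. For $c=(p,\pi)$ and $|Z|\leq\aleph_1$, let $c+Z\leq c$ be obtained by giving the value $0$ to all points of $Z\setminus\dom p$. Let $p^0$ be the total extension of $p$ by zeros. Note also that if $(q,\rho)\leq c$ and $p\subseteq q'\subseteq q$, then $(q',\pi)\leq c$.

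\begin{lemma}\label{range}
For the three forcings $\LL_0(\K)$, the model does not contain the set $E$ of pairs $(n,i)$ such that $F(x)=(n,i)$ for some $x\in[0,1]\cap\NN$.
\end{lemma}
\begin{proof}
Fix a set of pairs $X\in\NN$ and a condition $(p,N)$. Let $i$ be a label unused in layer $N+1$. If $(N+1,i)\in X$, pass to $(p,N+1)$. Otherwise give the value $(N+1,i)$ to a point of $[0,1]\setminus\dom p$, which exists as $|\dom p|\leq\aleph_1$. Thus densely many conditions ensure $E\neq X$.
\end{proof}

\begin{thm}\label{mbootm}
The system $\Zo+\AC+\HBU$ cannot prove $\BOOT^-$.
\end{thm}
\begin{proof}
Use $\M(\LL_0(\K))$ for the sets with at most one element. There $\BOOT^-$ would yield $E$, so it fails. For $\HBU$, fix $\sigma$ and $c=(p,\pi)$. By compactness, there are $x_1,\dots,x_m\in2^\N$ whose cylinders $[\overline{x_j}\sigma^{p^0}(x_j)]$ cover $2^\N$. If $Z$ collects the associated queries, then $c+Z$ guarantees the same covering for $\sigma^F$.
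\end{proof}

The other three models depend on the following dichotomy.

\begin{lemma}\label{dich}
Let $c=(p,\pi)$ and suppose $\sigma^{p^0}(u)>0$ for all $u\in W$. Then either some $c+Z$ kills $W$, or there are uncountably many distinct $u_\xi\in W$ and conditions $(q_\xi,\pi)\leq c$ such that
\begin{enumerate}
\item $\sigma^{q_\xi}(u_\xi)=0$ and the $q_\xi$ are pairwise compatible as functions;
\item the sets $D_\xi:=\{x\in\dom q_\xi\setminus\dom p:q_\xi(x)\neq0\}$ are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose no $c+Z$ kills $W$. By recursion on $\xi<\omega_2$, choose $u_\xi\in W$ and an extension $(q,\rho)$ of $c+\bigcup_{\eta<\xi}S_\eta$ with $\sigma^q(u_\xi)=0$. Let $S_\xi$ be the set of queries, and let $q_\xi$ be the restriction of $q$ to $\dom p\cup S_\xi$. Then $D_\xi\subseteq S_\xi$, and $D_\xi\neq\emptyset$ since $u_\xi\in W$. Moreover $D_\xi\cap S_\eta=\emptyset$ for $\eta<\xi$, which gives (2).

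By (2), the countable set $S_\xi$ meets only countably many $D_\eta$. If $\xi$ has cofinality $\omega_1$, the indices $\eta<\xi$ in question are bounded below $\xi$. By Fodor's lemma, one bound $\gamma$ works for a stationary set of such $\xi$. Keep those above $\gamma$. For any two of them we have $D_\eta\cap S_\xi=\emptyset=D_\xi\cap S_\eta$, so $q_\eta$ and $q_\xi$ are compatible. If $u_\eta=u_\xi$, then evaluating $\sigma$ with $q_\eta\cup q_\xi$ gives $S_\eta=S_\xi$, which is impossible as $D_\xi\ne\emptyset$.
\end{proof}

We apply the lemma to countably many sets $W_n$ at once. If $\sigma^{p^0}$ vanishes at a point of $W_n$, then $W_n$ is settled by $c+Z_n$, where $Z_n$ consists of the queries at that point. If not, the lemma applies to $W_n$. Hence \emph{either $c+\bigcup_nZ_n$ settles all $W_n$ for suitable $Z_n$, or the second case of the lemma holds for some $W_n$}.

\begin{thm}\label{mopen}
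The system $\Zo+\AC+\BOOT^-$ cannot prove $\open$.
\end{thm}
\begin{proof}
Use $\M(\LL_0(\K))$ for the finite sets, and take $W_n=\{n\}\times\R$. In the second case of Lemma \ref{dich}, $(q_\xi\cup q_\eta,\pi)$ is an extension of $c$ with two witnesses for the same $n$. So $\BOOT^-$ holds by Lemma \ref{crit}. The set
\[
\{2\langle n,i\rangle+x: x\in[0,1],\ F(x)=(n,i)\}
\]
is in the model and is closed, as it is locally finite. A code for its complement would yield $E$, so $\open$ fails.
\end{proof}

\begin{thm}\label{mhbc}
The system $\Zo+\BOOT^-$ cannot prove $\HBC$.
\end{thm}
\begin{proof}
Use $\M(\HH)$. The previous proof of $\BOOT^-$ applies unchanged. Put $C:=F^{-1}(1)$. For each real $x$, densely many $(p,U)$ have $x\notin\overline U$, because $\mathbf C$ is perfect. If such a condition is in $\G$, then $C\setminus U$ is finite. Hence $C$ is closed in the model.

The intervals making up $[0,1]\setminus\mathbf C$ cover $C$. Every $U$ contains infinitely many of them, and each has points outside $\dom p$. By genericity, $C$ meets infinitely many of these disjoint intervals, so there is no finite sub-covering.
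\end{proof}

\begin{thm}\label{mboot}
The system $\Zo+\AC+\open$ cannot prove $\BOOT$.
\end{thm}
\begin{proof}
Use $\M(\LL_0(\K))$ for the countable sets. There $\BOOT$ would yield $E$, so it fails. For $\open$, let the $W_n$ be the closed rational intervals. Suppose the second case of Lemma \ref{dich} holds for the interval $I$, and keep $\aleph_1$ of the points $u_\xi\in I$.

Let $h_\xi(n)$ bound the labels used by $q_\xi$ in layer $n$. As $\mathfrak b>\aleph_1$, we may pass to an uncountable subfamily on which all $h_\xi$ are everywhere below one function. Let $x\in I$ be a condensation point of the remaining $u_\xi$. Then $\sigma^{p^0}(x)>0$; let $S$ be the set of queries. Discard the countably many $\xi$ for which $D_\xi$ meets $S$, and choose $\xi_k$ with $u_{\xi_k}\to x$.

The function $q:=\bigcup_kq_{\xi_k}\cup(p^0{\restriction}S)$ has countable fibres at all non-zero values and finitely many labels per layer, so $(q,\pi)\leq c$. It satisfies $\sigma^q(u_{\xi_k})=0$ and $\sigma^q(x)>0$. Lemma \ref{crit} finishes the proof.
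\end{proof}

\subsection{Computability theory}
In this section we prove Theorem \ref{main2}, without extra hypotheses. The idea is that a computation from $\Omega_b$ which terminates on generic closed sets cannot distinguish them from the empty set.

A \emph{computation} $\kappa$ is an index together with arguments from $\N$ and $\N^\N$. We write $\kappa[C]$ for its value relative to $\Omega_b$, $\exists^2$, and the characteristic function of a closed set $C\subseteq2^\N$. In the scheme S8, $\kappa$ applies $\exists^2$ or $C$ to a function $\lambda a.\kappa_a[C]$, or it applies $\Omega_b$ to the set $X(C):=\{f\in2^\N:\kappa_f[C]>0\}$. The $\kappa_a$ and $\kappa_f$ are its immediate sub-computations. Below, $B,C,D,P,Q$ always denote closed subsets of $2^\N$.

\begin{lemma}\label{pione}
The relation $\kappa[C]=k$ is $\Pi^1_1$ in $\kappa$, $k$, and the tree of $C$.
\end{lemma}
\begin{proof}
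The defining clauses are positive, and only two kinds have an existential function quantifier. One asks for $g$ with $\kappa_a[C]=g(a)$ for all $a$. The other asks for $f$ with $\kappa_f[C]>0$ and $\kappa_{f'}[C]=0$ for all $f'\neq f$. Restrict both quantifiers to $\Delta^1_1(\kappa,C)$. By (F1) and (F3), the resulting relation $R$ is $\Pi^1_1$, and it is contained in the original one.

The converse inclusion follows by induction on computations. If all immediate sub-computations are in $R$, then the witness is the only member of
\[
\{g:(\forall a)(\forall b\neq g(a))\neg R(\kappa_a,C,b)\}\quad\text{or}\quad\{f\in 2^\N:\neg R(\kappa_f,C,0)\}.
\]
These sets are $\Sigma^1_1(\kappa,C)$, so the witness is $\Delta^1_1(\kappa,C)$.
\end{proof}

We work in the Polish space of non-empty closed subsets of $2^\N$. A \emph{box} consists of all $P$ with a prescribed set of initial segments of a prescribed length. Boxes form a base of clopen sets, and the closure of a union of members of a box $U$ is again in $U$. The union map $U\times U\to U$ is continuous and open. With `almost all' meaning `comeagre many', the Kuratowski-Ulam theorem therefore gives:
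\begin{equation}\label{KU}
\begin{gathered}
\text{if $\Y$ is comeagre in $U$, then for almost all $P\in U$,}\\
\text{we have $P\cup Q\in\Y$ for almost all $Q\in U$.}
\end{gathered}
\end{equation}

\begin{defi}
Let $U$ be a box. The triple $(\kappa,B,U)$ is \emph{convergent} if for almost all $P\in U$, $\kappa[B\cup C]$ is defined for all $C\subseteq P$, including $C=\emptyset$. A convergent triple is
\begin{itemize}
\item \emph{stable} if for almost all $P\in U$, $\kappa[B\cup C]=\kappa[B]$ for all $C\subseteq P$;
\item \emph{bad} if for almost all $P\in U$, $\kappa[B\cup C]\neq\kappa[B]$ for some $C\subseteq P$.
\end{itemize}
\end{defi}

These properties pass to sub-boxes. By Lemma \ref{pione} and (F4), a convergent triple that is not stable becomes bad on some sub-box.

\begin{lemma}\label{step}
Let $(\kappa,B,U)$ be bad and let $\Y$ be comeagre in $U$. There are $P_0\in\Y$, $C_0\subseteq P_0$, and a bad triple $(\kappa',B\cup C_0,U')$ with $U'\subseteq U$ such that the following holds for almost all $P\in U'$ and all $C\subseteq P$: on input $B\cup C_0\cup C$, $\kappa'$ is an immediate sub-computation of $\kappa$.
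\end{lemma}
\begin{proof}
It suffices to find such a triple with $U'=U$ that is convergent and not stable. We take $C_0=\emptyset$ except in the case of $\Omega_b$. Initial computations are never bad, and for S6 and S9 we take the only sub-computation.

For a composition, take the inner computation if its triple is not stable. Otherwise it has a fixed value, which determines the outer computation. The triple of the latter is then convergent and not stable.

Suppose $\kappa$ applies $\exists^2$ or the input set to $\lambda a.\kappa_a$, and that all $(\kappa_a,B,U)$ are stable. Then for almost all $P$, the argument is the same function $g$ on all inputs $B\cup C$ with $C\subseteq P$. Almost all $P$ omit $g$, so $(\kappa,B,U)$ is stable, a contradiction.

\smallskip

Finally, suppose $\kappa$ applies $\Omega_b$. Let $\Y_0$ be a dense $G_\delta$ subset of $U$ witnessing that $(\kappa,B,U)$ is convergent. By \eqref{KU}, there is a comeagre $\Y_1\subseteq\Y\cap\Y_0$ such that $(\kappa_f,B\cup C_0,U)$ is convergent for all $f$ and all $C_0\subseteq P_0\in\Y_1$. Assume for contradiction that all these triples are stable.

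If $X(B)=\{f\}$, then the stability of $(\kappa_f,B,U)$ makes $(\kappa,B,U)$ stable. So $X(B)=\emptyset$. By badness, for almost all $P$ there are $C(P)\subseteq P$ and $f(P)\in X(B\cup C(P))$. For $P\in\Y_0$ this relation is Borel, since the computations $\kappa_f$ involved terminate. By (F4), we may take $C(\cdot)$ and $f(\cdot)$ continuous on a dense $G_\delta$ subset of $\Y_1$.

For $P$ in this set, the stability of $(\kappa_{f(P)},B\cup C(P),U)$ gives
\[
f(P)\in X(B\cup C(P)\cup C(Q))
\]
for almost all $Q$. This relation between $P$ and $Q$ is $\Pi^1_1$, so it holds for almost all pairs. By symmetry, $f(Q)$ lies in the same set for almost all pairs. But almost all pairs have $P\cup Q\in\Y_0$, and then this set has at most one element. Hence $f(P)=f(Q)$ for almost all pairs, and $f(P)$ has a constant value $f^*$ on a comeagre set. As $f^*\notin X(B)$, the triple $(\kappa_{f^*},B,U)$ is not stable, a contradiction.
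\end{proof}

\begin{thm}\label{stable}
Every convergent triple is stable.
\end{thm}
\begin{proof}
Otherwise there is a bad triple $(\kappa^0,B_0,U_0)$, whose convergence is witnessed by a dense $G_\delta$ set $\Y_0\subseteq U_0$. We construct bad triples $(\kappa^m,B_m,U_m)$, dense $G_\delta$ sets $\Y_m\subseteq U_m$, and sets $C_m\subseteq P_m$. Write $\Y_m=\bigcap_k\mathcal O_{m,k}$ with $\mathcal O_{m,k}$ open. We maintain:
\begin{equation}\label{inv}
P_n\cup\dots\cup P_{m-1}\cup Q\in\Y_n\quad\text{for all $n\leq m$ and almost all $Q\in U_m$.}
\end{equation}

At stage $m$, choose a box $U_m'\subseteq U_m$ such that $P_n\cup\dots\cup P_{m-1}\cup Q\in\mathcal O_{n,k}$ for \emph{all} $Q\in U'_m$ and all $n,k\leq m$. This is possible as these $Q$ form a dense open set. By \eqref{KU}, almost all $P\in U'_m$ satisfy $P_n\cup\dots\cup P_{m-1}\cup P\cup Q\in\Y_n$ for all $n\le m$ and almost all $Q\in U'_m$. Apply Lemma \ref{step} to $(\kappa^m,B_m,U'_m)$ and this comeagre set. We obtain $C_m\subseteq P_m\in U_m'$ and a bad triple $(\kappa^{m+1},B_{m+1},U_{m+1})$ with $B_{m+1}=B_m\cup C_m$ and $U_{m+1}\subseteq U_m'$. Let $\Y_{m+1}$ witness the last clause of the lemma. Then \eqref{inv} holds for $m+1$.

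Let $Q_m$ be the closure of $\bigcup_{j\geq m}P_j$. Then $Q_m\in U'_m$ and $Q_n=P_n\cup\dots\cup P_{m-1}\cup Q_m$ for $n\leq m$. Hence $Q_n\in\mathcal O_{n,k}$ for all $k$, that is, $Q_n\in\Y_n$.

Let $D$ be the closure of $\bigcup_mB_m$. For each $n$, $D$ is the union of $B_n$ and a closed subset of $Q_n$. So $\kappa^0[D]$ terminates, while on input $D$ every $\kappa^{n+1}$ is an immediate sub-computation of $\kappa^n$. This contradicts the well-foundedness of terminating computations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\kappa$ computes $\Omega_C$, then $(\kappa,\emptyset,U)$ is convergent and not stable, contradicting Theorem \ref{stable}.

Now suppose a realiser for $\HBC$ is computable, and identify $2^\N$ with $\mathbf C$ using $\exists^2$. Let $\kappa[C]$ be the value of the realiser on $C$ and the intervals $(\frac1{n+1},2)$, $n\in\N$. These cover every $C$ that omits $0$, so $(\kappa,\emptyset,U)$ is convergent for every box $U$. Put $k:=\kappa[\emptyset]$ and choose $U$ with all members contained in $[0,\frac1{k+1})$. By stability, $\kappa[P]=k$ for some $P\in U$ omitting $0$. But $P$ is non-empty and disjoint from the intervals with $n\leq k$.
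\end{proof}

\begin{rem}
In $\mathsf{ZFC}$, one cannot replace $\exists^2$ in Theorem \ref{main2} by an arbitrary type two functional. Under the Continuum Hypothesis, let a functional enumerate the predecessors of each point in a well-ordering of $2^\N$ of type $\omega_1$. Together with $\exists^2$, it cuts any set down to its least element, to which $\Omega_b$ applies.
\end{rem}

\section{The Baire category theorem}
\subsection{In the presence of the Suslin functional}
We first separate $\BCT$, $\WHBU$, and $\HBU$ over $\Zo+\AC$.

\begin{lemma}\label{small}
Suppose $\PP$ absorbs all sets of size $\aleph_1$. If $\nonN=\aleph_1$, then $\M(\PP)$ satisfies $\WHBU$. If $\nonM=\aleph_1$, then $\M(\PP)$ satisfies $\BCT$.
\end{lemma}
\begin{proof}
For $\WHBU$, we may assume $\Psi(x)=2^{-\sigma^F(x)}$. Closing a non-null set under rational translations gives $X\subseteq[0,1]$ of size $\aleph_1$ and outer measure $1$. Any condition has an extension with $\sigma^q$ defined on $X$. The balls $B(x,2^{-\sigma^q(x)})$ for $x\in X$ cover almost all of $[0,1]$, so finitely many of them cover measure above $1-\eps$.

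For $\BCT$, let $\sigma^F(n,x)=0$ express $x\notin O_n$, and let $X$ be non-meagre of size $\aleph_1$. Any condition has an extension with $\sigma^q$ defined on $\N\times X$. Then either some $x\in X$ has $\sigma^q(n,x)>0$ for all $n$, or for some $n$ there is a sequence of zeros of $\sigma^q(n,\cdot)$ that is dense in an interval. For a condition in $\G$, the first case yields a point of $\bigcap_nO_n$. The second is impossible if $O_n$ is open and dense in the model.
\end{proof}

\begin{thm}\label{three}
Over $\Zo+\AC$:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\WHBU$ does not imply $\BCT$;
\item $\BCT$ does not imply $\WHBU$;
\item $\BCT+\WHBU$ does not imply $\HBU$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), assume (H1) and use $\LL(\K)$ for the compact nowhere dense sets. The complements of the fibres of $F$ refute $\BCT$. By Lemma \ref{small}, it suffices to absorb a set $Z$ of size $\aleph_1$. Given $(p,N)$, we may assume $\Q\subseteq\dom p$. Then $\R\setminus\dom p$ is a $G_\delta$ set of irrationals, hence Polish and zero-dimensional. Since $\aleph_1<\mathfrak b$, the set $Z\setminus\dom p$ lies in a $\sigma$-compact subset of it. This subset is a disjoint union of countably many compact sets, all nowhere dense in $\R$. Give the $k$-th an unused label in layer $N+k+1$.

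\smallskip

For (b), assume (H2) and use $\WW_{\aleph_1}$ with the Lebesgue weights, so $\WHBU$ fails. Sets of size $\aleph_1$ are null and hence absorbed, so $\BCT$ holds.

\smallskip

For (c), assume (H3). A condition is a pair $(p,\pi)$, where $p$ assigns to each of at most $\aleph_1$ reals a rational open interval containing it. Let $K_p$ be the complement of the union of these intervals. We require that $\pi$ is a finite set of rational open intervals, one of which is $(0,1)$, and that each of them meets $K_p$ in an uncountable set. The order is reverse inclusion in both coordinates. No finitely many values of $F$ cover $[0,1]$, so $\HBU$ fails.

Let $|Z|\leq\aleph_1$. For $I\in\pi$, the set $I\cap K_p$ contains continuum many disjoint compact perfect sets, so one of them misses $Z$. Assign to the new points of $Z$ intervals that miss these finitely many perfect sets. Thus $Z$ is absorbed, and Lemma \ref{small} yields $\BCT$ and $\WHBU$.

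For fusion, take a decreasing sequence $(p_m,\pi_m)$ below $(p,\pi)$ through the given dense sets. Arrange that $\pi_{m+1}$ contains, for each $I\in\pi_m$, two intervals with disjoint closures inside $I$. By compactness, every branch of the resulting binary tree of intervals below $I\in\pi$ contains a point of $\bigcap_mK_{p_m}$. So $(\bigcup_mp_m,\pi)$ is a condition.
\end{proof}

\subsection{In the absence of the Suslin functional}
We now use Borel procedures, and no set-theoretic hypothesis. The forcing is either $\LL(\K)$ for the finite sets, or $\WW_{\aleph_0}$. All oracles in conditions are then countable, and we code them by enumerations of their graphs.

Fix a Borel procedure $\sigma$ and a condition $c=(p,\pi)$. Choose $z$ that computes a code for $p$ and makes the maps in $\sigma$ $\Delta^1_1(z)$. Put $H:=H(z)$ and let $\iota:H\to\N$ be the injection from (F1). We extend $p$ to an oracle $r$ with domain $H$. For $x\in H\setminus\dom p$:
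\begin{itemize}
\item in the layered case $\pi=N$, put $r(x):=(N+1+\iota(x),0)$;
\item in the weighted case $\pi=\eps$, let $r(x)$ be the least $k$ with $x\in V_k$ and $w_k<\delta2^{-\iota(x)-2}$, where $0<\delta<\eps-w(p)$ is a fixed rational.
\end{itemize}
Then $(r,\pi)\leq c$ and the graph of $r$ is $\Pi^1_1(z)$. Let $\mathcal Q$ be the set of $q\supseteq r$ with $(q,\pi)\leq c$. It contains the oracle of every extension of $(r,\pi)$. It is $\Sigma^1_1(z)$ by (F1), since $q\supseteq r$ reads
\[
(\forall x\in H)(\forall v)\big[(x,v)\notin r\vee q(x)=v\big].
\]
The relation $\sigma^q(u)=k$ is $\Delta^1_1(z)$ in $u$, $k$, and a code for $q$.

\begin{lemma}\label{gkt}
If $\mathcal P\subseteq\mathcal Q$ is non-empty and $\Sigma^1_1(z)$, and $S\subset\R$ is countable, then some $q\in\mathcal P$ has $S\cap\dom q\subseteq H$.
\end{lemma}
\begin{proof}
Fix $s\in S\setminus H$ and $n\in\N$. In a non-empty $\Sigma^1_1(z)$ set of codes, the $n$-th listed real cannot always be $s$, by (F1). So there is a non-empty $\Sigma^1_1(z)$ subset on which it lies in a rational interval omitting $s$. These countably many requirements are thus met on dense open sets in the Gandy-Harrington topology, and (F2) applies.
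\end{proof}

Members of $\mathcal Q$ whose domains meet only in $H$ are compatible, as they all extend $r$. This is where the absence of the Suslin functional is used.

\begin{thm}\label{mbct}
The system $\ACAo+\AC+\HBU+\BOOT^-$, even with all true second-order sentences added, cannot prove that $\R$ is not a countable union of finite sets. In particular, it cannot prove $\BCT$.
\end{thm}
\begin{proof}
Use $\M_B(\LL(\K))$ for the finite sets. The fibres of $F$ are finite and cover the reals of the model. Note that the union of finitely many compatible members of $\mathcal Q$ is in $\mathcal Q$.

For $\HBU$ and a binary string $s$, let $\mathcal P_s$ be the set of $q\in\mathcal Q$ such that $\sigma^q(x)=|s|$ for some $x\in[s]$. This set is $\Sigma^1_1(z)$. For every $x\in2^\N$ there is $q\in\mathcal Q$ with $\sigma^q(x)$ defined. Hence the cylinders $[s]$ with $\mathcal P_s\neq\emptyset$ cover $2^\N$, and finitely many $[s_1],\dots,[s_m]$ suffice. By Lemma \ref{gkt}, we can successively choose $q_j\in\mathcal P_{s_j}$ with domains meeting pairwise only in $H$. Then $(q_1\cup\dots\cup q_m,N)\leq c$ guarantees a finite sub-covering for $\sigma^F$.

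For $\BOOT^-$, we may assume that $x$ is among the queries of $\sigma^q(n,x)$. Suppose first that $\sigma^q(n,x)=0$ for some $q\in\mathcal Q$, some $n$, and some $x\notin H$. By Lemma \ref{gkt}, there are $q'\in\mathcal Q$ and $y$ with $\sigma^{q'}(n,y)=0$ and $\dom q\cap\dom q'=H$. Then $y\neq x$, so $(q\cup q',N)$ has two witnesses for $n$. If there are no such $q,n,x$, extend $(r,N)$ so that $\sigma$ is defined on $\N\times H$. This extension settles every $\{n\}\times\R$. Lemma \ref{crit} finishes the proof.
\end{proof}

For the weighted forcing we need to combine infinitely many oracles.

\begin{lemma}\label{amal}
Let $q_0,q_1,\dots\in\mathcal Q$ be such that $\bigcup_j\ran q_j$ has total weight below $\eps$. For $j\geq1$, let $\mathcal P_j\subseteq\mathcal Q$ be a $\Sigma^1_1(z)$ set containing $q_j$. Then some $q\in\mathcal Q$ extends $q_0$ and a member of each $\mathcal P_j$.
\end{lemma}
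\begin{proof}
Let the total weight be below $\eps-\gamma$, with $\gamma>0$ rational. Choose finite $E_j\subseteq\ran q_j$ such that the rest of $\ran q_j$ has weight below $\gamma2^{-j}$. The members of $\mathcal P_j$ whose range has weight below $\gamma2^{-j}$ outside $E_j$ form a non-empty $\Sigma^1_1(z)$ set. By Lemma \ref{gkt}, we can successively choose $q'_j$ in this set so that the domains of $q_0,q_1',q'_2,\dots$ meet pairwise only in $H$. Their union has weight below $\eps$.
\end{proof}

\begin{thm}\label{mlast}
Over $\ACAo+\AC$:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\open$ does not imply $\WHBU$;
\item $\open+\WHBU$ does not imply $\HBU$.
\end{enumerate}
\end{thm}
\begin{proof}
First of all, $\M_B(\WW_{\aleph_0})$ satisfies $\open$ for any choice of weights. Indeed, for a closed rational interval $I$, let $\mathcal P(I)$ be the $\Sigma^1_1(z)$ set of $q\in\mathcal Q$ such that $\sigma^q$ has a zero in $I$. List the intervals with $\mathcal P(I)\neq\emptyset$ as $I_1,I_2,\dots$; if there are none, $(r,\eps)$ already settles all intervals. Choose $q_j\in\mathcal Q$ and $x_j\in I_j$ with $\sigma^{q_j}(x_j)=0$. Next choose $q_j'\in\mathcal Q$ with $\sigma^{q'_j}(x_j)$ defined, such that the weight of $\ran q_j'\setminus\ran r$ is below both $\eps-w(q_j)$ and $(\eps-w(r))2^{-j-1}$. There are two cases.
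\begin{itemize}
\item If $\sigma^{q_j'}(x_j)>0$ for some $j$, apply Lemma \ref{amal} to $q_j',q_j,q_j,\dots$ and the sets $\mathcal P(I)$ for a sequence of intervals $I\ni x_j$ shrinking to $x_j$. The resulting $q$ has $\sigma^q(x_j)>0$, while $x_j$ is a limit of zeros of $\sigma^q$.
\item Otherwise $q_j'\in\mathcal P(I_j)$ for all $j$. Apply Lemma \ref{amal} to $r,q_1',q_2',\dots$ and the sets $\mathcal P(I_j)$. For the resulting $q$, $\sigma^q$ has a zero in each $I_j$, and $(q,\eps)$ kills all other intervals.
\end{itemize}
So $\open$ holds by Lemma \ref{crit}. The Lebesgue weights now give (a).

\smallskip

Secondly, for (b), identify $\mathbf C$ recursively with $\prod_{n\geq1}X_n$, where $X_n$ is the set of $2^n$-element subsets of $\{1,\dots,2^{n+1}\}$. For $1\leq i\leq2^{n+1}$, give weight $2^{-n}$ to the open set
\[
V_{n,i}:=(\R\setminus\mathbf C)\cup\{x\in\mathbf C:i\in x(n)\}.
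\]
A family of weight below $1$ uses fewer than $2^n$ indices $i$ for each $n$, so it misses a point of $\mathbf C$. Hence $\Psi_F$ refutes $\HBU$.

On the other hand, for each $n$, every real lies in at least half of the $V_{n,i}$. So for any finite Borel measure, some $V_{n,i}$ carries at least half of the mass. Applying this to the uncovered remainder for $n=n_0,n_0+1,\dots$, we can cover almost all reals, for that measure, by sets of arbitrarily small total weight.

To verify $\WHBU$, fix $(p,\eps)$ and a Borel procedure $\sigma$. Round by round, we extend $p$ to an oracle $p^*$ with Borel graph and $w(p^*)<\eps$, such that $\sigma^{p^*}(x)$ is defined for almost all $x\in[0,1]$. In each round, the queries are countably many Borel functions of $x$, defined almost everywhere. Take a convergent positive combination of the images of Lebesgue measure under these functions, and cover almost all reals for this measure at small weight. Assign to each covered real not yet in the domain the first set of this covering that contains it.

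The balls $B(x,2^{-\sigma^{p^*}(x)})$ cover almost all of $[0,1]$, so finitely many of them come as close to measure $1$ as required. Restricting $p^*$ to $\dom p$ and the queries at their centres gives an extension of $(p,\eps)$ that guarantees this for $\sigma^F$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
The arrows are provable by Lemma \ref{easy} and Theorem \ref{pos}. Conversely, fix $\mathsf B$. If $T\neq\ACAo$, take the model refuting $\mathsf B$ from the first seven rows of the table. If $T=\ACAo$, use the last three rows for $\mathsf B\in\{\BCT,\WHBU,\HBU\}$, and the first four otherwise. By Lemma \ref{easy} and Theorem \ref{pos}, this model satisfies every principle from which $\mathsf B$ cannot be reached. It also satisfies $\AC$ unless $\mathsf B$ is $\HBC$.
\end{proof}

\begin{rem}\label{future}
One question remains open. Every realiser $\Theta$ for $\HBU$ computes a Baire realiser when combined with the Suslin functional. Theorem \ref{mbct} suggests that for some $\Theta$, no Baire realiser is computable from $\Theta$ and $\exists^2$, but we have not proved this. Our argument combines oracles that are defined on reals. An oracle for $\Theta$ must give equal answers on equal type two arguments, and Lemma \ref{gkt} does not control when two nested calls have equal arguments.
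\end{rem}

\end{document}
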